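\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\title{Fermi's optical potential and Van Hove's formula\\ for a slow neutron in interacting quantum matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum particle (a neutron) is coupled through the potential $\e^{-2}V(x/\e)$ to a system of bosons or fermions with Lennard-Jones type interactions, in equilibrium at an arbitrary positive temperature and chemical potential. The potential $V$ may have any sign and any number of bound states. We prove that, for small $\e$ and uniformly in the size of the target, the many-body evolution is given by the first Born approximation for Fermi's pseudopotential. This yields Van Hove's formula for the scattering rate. In the Gross-Pitaevskii regime, where the total effect of the target is of order one, we prove that the neutron decouples from it and moves in the optical potential $4\pi bW$. Here $b$ is the bound scattering length and $W$ is the equilibrium density. No decay of correlations, in space or in time, is assumed.
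\end{abstract}

\section{Introduction and main result}

This paper concerns a quantum particle in $\R^3$, the neutron, which collides with a large system of interacting quantum particles, the nuclei. We set $\hbar=1$, give the neutron mass $1/2$, and call $\kappa>0$ the ratio of its mass to that of a nucleus. The nuclei are spinless bosons or fermions, with grand canonical Hamiltonian
\[
K=\sum_j\big(-\kappa\Delta_j+u(y_j)-\mu\big)+\sum_{i<j}v(y_i-y_j),\qquad \mu\in\R,
\]
defined as a form sum on the Fock space $\mathcal F$ over $L^2(\R^3)$. The whole system is described on $L^2(\R^3)\otimes\mathcal F$ by
\[
H_\e=H_0+\sum_jV_\e(x-y_j),\qquad H_0=-\Delta_x+K,\qquad V_\e(x)=\e^{-2}V(x/\e).
\]
The only small parameter is $\e$, the ratio between the range of nuclear forces and the size of an atom. We make the following assumptions.
\begin{description}
\item[(A1)] $V\in L^2(\R^3)$ is real and compactly supported. Zero is neither an eigenvalue nor a resonance of $-(1+\kappa)\Delta+V$, that is, this operator annihilates no nonzero $H^2_{\rm loc}$ function vanishing at infinity.
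\item[(A2)] $v$ is real, even and smooth away from the origin. There are $\nu,\nu'>3$ such that, for all $k\ge0$, $|\nabla^kv(y)|\le C_k|y|^{-\nu-k}$ if $|y|\le1$ and $|\nabla^kv(y)|\le C_k|y|^{-\nu'}$ if $|y|\ge1$. For some $c,r_0>0$, $v(y)\ge c|y|^{-\nu}$ near the origin and $v(y)\le0$ if $|y|\ge r_0$.
\item[(A3)] $u\ge0$ is smooth, its derivatives of positive order are bounded, and $u$ grows at least linearly at infinity.
\end{description}
The main example of (A2) is the Lennard-Jones potential $|y|^{-12}-|y|^{-6}$. Let $\Phi_\alpha$ be an orthonormal basis of eigenvectors of $K$ with definite particle number and eigenvalues $E_\alpha$. The target is initially in the Gibbs state $\gamma=Z^{-1}e^{-\beta K}$, with $\beta>0$ arbitrary, and we put $\gamma_\alpha=Z^{-1}e^{-\beta E_\alpha}$. If the neutron starts in the state $\psi$, we measure the size of an operator $T$ by
\[
\|T\|_\psi^2=\sum_\alpha\gamma_\alpha\,\|T(\psi\otimes\Phi_\alpha)\|^2 .
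\]

The physics of slow neutrons rests on a rule due to Fermi \cite{F}: replace $V_\e$ by the pseudopotential $4\pi b\e\,\delta$ and use it to first order. The bound scattering length $b$ and the ordinary scattering length $a$ are defined by
\begin{equation}\label{b}
b=(1+\kappa)a=\frac1{4\pi}\int V\phi_0,\qquad \big(-(1+\kappa)\Delta+V\big)\phi_0=0,\qquad \lim_{|x|\to\infty}\phi_0(x)=1 .
\end{equation}
The mean of the pseudopotential gives the optical potential of neutron optics \cite{S}. Its fluctuations give Van Hove's formula \cite{VH}, on which neutron spectroscopy is based. Perturbation theory does not justify the rule. All terms of the Born series for $V_\e$ contribute to $b$, that series diverges for deep wells, and the second Born term for $\delta$ is infinite. Our aim is to derive the rule and both of its consequences from $H_\e$.

Let $K^l$ be the Hamiltonian $K$ with $u=\mu=0$ in a cube of side $l$ with Dirichlet conditions, and let $\cN$ be the number operator. The potential $v$ is superstable (see \eqref{stab}) and tempered, so the pressure
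\[
P(\mu)=\lim_{l\to\infty}P_l(\mu),\qquad P_l(\mu)=(\beta l^3)^{-1}\log\Tr e^{-\beta(K^l-\mu\cN)},
\]
exists and is a finite convex function on $\R$ \cite[Ch.~3]{R1}. We write $P'$ for its right derivative.

\begin{theorem}\label{T1}
Assume (A1) and (A2). Let $u(y)=U(\sqrt\e\,y)$, where $U$ satisfies (A3) and $P$ is differentiable at $\mu-U(x)$ for almost every $x$. Set
\[
W(x)=P'(\mu-U(x)),\qquad H_\e^{\rm opt}=H_0+4\pi b\,\e\,W(\sqrt\e\,x).
\]
Then, for all $\varphi\in L^2(\R^3)$ and $T>0$, with $\psi^\e(x)=\e^{3/4}\varphi(\sqrt\e\,x)$,
\[
\lim_{\e\to0}\ \sup_{0\le t\le T/\e}\big\|e^{-itH_\e}-e^{-itH^{\rm opt}_\e}\big\|_{\psi^\e}=0 .
\]
\end{theorem}

\begin{remark}
The differentiability condition holds for every $\mu$ if the level sets of $U$ have measure zero. For any $U$ it holds for all but countably many $\mu$. Different phases may occupy different parts of the trap, in which case $W$ can be discontinuous.
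\end{remark}

\begin{remark}
Put $N=\e^{-3/2}$ and take $\e^{-1/2}$ and $\e^{-1}$ as units of length and time. There are then about $N$ nuclei in a region of size one, and each acts on the neutron through the Gross-Pitaevskii potential $N^2V(N(x-y_j))$. By Theorem \ref{T1}, the reduced state of the neutron converges in trace norm to the pure state $e^{-itH}\varphi$, where
\[
H=-\Delta+4\pi bW .
\]
\end{remark}

The second result is Fermi's rule itself, for neutrons of any fixed energy and targets of any size. The Born term of the pseudopotential is
\[
B(t)=\int_0^te^{-i(t-s)H_0}\sum_j\delta(x-y_j)\,e^{-isH_0}\,ds .
\]
Precisely, with $\psi_s=e^{is\Delta}\psi$, the Fourier transform in $x$ of $B(t)(\psi\otimes\Phi_\alpha)$ is defined to be
\begin{equation}\label{Bhat}
(2\pi)^{-3/2}\int_0^te^{-i(t-s)(k^2+K)}\sum_je^{-ik\cdot y_j}\psi_s(y_j)\,e^{-isE_\alpha}\Phi_\alpha\,ds .
\end{equation}

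\begin{theorem}\label{T2}
Assume (A1)--(A3), let $0<\vartheta<1$ and $\sigma=(1-\vartheta)/200$. There are $C,\e_0>0$ such that, for $\e\le\e_0$, $0\le t\le\e^{-\vartheta}$ and $\psi\in H^4(\R^3)$,
\[
\big\|e^{-itH_\e}-e^{-itH_0}+4\pi ib\,\e\,B(t)\big\|_\psi\le C\e^{1+\sigma}(1+t)\|\psi\|_{H^4}.
\]
The constants depend on $u$ only through an upper bound for $\|\nabla u\|_\infty$. In particular they are independent of the volume of the target.
\end{theorem}

To obtain a scattering rate, fix a normalized Schwartz function $\varphi$ with $\hat\varphi$ supported in the unit ball. Let $\varphi_R=R^{-3/2}\varphi(\cdot/R)$, $R\ge1$, and $\psi=e^{ik_0\cdot x}\varphi_R$. The dynamic structure factor per unit volume of the region covered by this beam is
\[
S(q,d\omega)=\sum_{\alpha,\alpha'}\gamma_\alpha\Big|\Big(\Phi_{\alpha'},\sum_je^{iq\cdot y_j}\varphi_R(y_j)\Phi_\alpha\Big)\Big|^2\delta_{E_{\alpha'}-E_\alpha}(d\omega).
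\]
Let $S_t(q,\omega)$ be its convolution with the approximate identity $(1-\cos t\omega)/(\pi t\omega^2)$.

\begin{corollary}\label{VH}
Let $\Sigma$ be a bounded Borel set at distance more than $1/R$ from $k_0$. Let $\mathbb P_t$ be the probability, under the evolution $e^{-itH_\e}$, that the momentum of the neutron lies in $\Sigma$ at time $t$. For $1\le t\le\e^{-1/2}$, uniformly in the volume,
\[
\bigg|\Big(\frac{\mathbb P_t}{\e^2t}\Big)^{1/2}-\Big(4b^2\int_\Sigma S_t(k_0-k,\,k_0^2-k^2)\,dk\Big)^{1/2}\bigg|\le C\Big(\e^{1/400}t^{1/2}+\frac{t^{3/2}}R\Big).
\]
\end{corollary}

The error is small for $1\ll t\ll\min(\e^{-1/200},R^{2/3})$. Dividing the rate by the incident speed $2|k_0|$ gives the cross section $(\e b)^2\,\frac{|k|}{|k_0|}\,S_t$ per unit volume, solid angle and energy. This is Van Hove's formula, with energy resolution $1/t$.

We now compare these results with earlier work. Basti, Cenatiempo and Teta \cite{BCT} proved convergence to $-\Delta+4\pi aW$, and described the fluctuations, for $N$ fixed and independently distributed obstacles. For fixed point interactions see \cite{FHT,CCF}. The model of \cite{BCT} was proposed as the infinite mass simplification of a test particle among moving particles, and of a neutron in condensed matter. Theorem \ref{T1} treats that problem for a dense and strongly interacting target. Recoil replaces $a$ by $b$, and the forces between nuclei enter only through the equation of state.

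For a dynamical target, Finco, Scandone and Teta \cite{FST} develop the scattering theory of a neutron and one harmonically bound proton with a zero-range interaction, and recover Fermi's cross section in the Born approximation. Lampart and Triay \cite{LT} obtain finer information, in a different scaling, for an impurity in a dilute Bose gas near its ground state, with nonnegative potentials. A mean-field condensate of large volume is treated in \cite{LPS}. For condensed matter we know only of formal derivations of Fermi's rule, such as those in \cite{LS,S,BB}.

The results have limits. The repulsive core in (A2) is essential to the proof, and Coulomb forces and spin are not included. Theorem \ref{T1} gives no rate. The exponent $\sigma$ is far from optimal, and we do not reach the mean free time $\e^{-2}$.

\section{Line of the proof}

We first fix notation and record some facts about the target. Constants $c,C>0$ may depend on $V,v,\kappa,\beta,\mu$, on a bound for $\|\nabla u\|_\infty$ and on fixed exponents. They do not depend on $\e$ or on the parameters $\ell,\Lambda,Q$ introduced below. We write $\langle\cdot\rangle$ for the expectation in $\gamma$.

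A \emph{cell} $Q$ is a unit cube of the lattice $\mathbb Z^3$, and $3Q$, $5Q$ are the concentric cubes of sides $3$, $5$. The number of nuclei in a set $D$ is $n_D$. Let $\bar v(y)=|y|^{-\nu}$ for $|y|\le1$ and $\bar v(y)=|y|^{-\nu'}$ otherwise, and put
\[
e_j=1+\sum_{i\ne j}\bar v(y_j-y_i),\qquad w_j=\sum_{i\ne j}v(y_j-y_i).
\]
With $\omega_{QQ'}=(1+{\rm dist}(Q,Q'))^{-\nu'}$ and gradients taken in all variables, (A2) gives
\begin{equation}\label{e}
\begin{gathered}
|w_j|\le Ce_j,\qquad |\nabla w_j|+|\nabla e_j|\le Ce_j^{1+1/\nu},\qquad n_{5Q}\le Ce_j\quad(y_j\in5Q),\\
w_j\ge ce_j-C\sum_{Q'}\omega_{QQ'}n_{Q'}\quad(y_j\in Q).
\end{gathered}
\end{equation}
Let $n_Q^\lambda$ be the number of $j$ with $y_j\in Q$ and $e_j>\lambda$, and let $M_Q(\lambda)$ be the sum of $e_j$ over these $j$.

\begin{lemma}\label{geo}
For all configurations, all cells $Q,Q'$ and all $\lambda>0$,
\[
n_Q-n_Q^\lambda\le C\lambda^{3/\nu},\qquad n_Q^\lambda\,n_{Q'}\le C\lambda^{3/\nu-1}\big(M_Q(\lambda)+M_{Q'}(\lambda)\big).
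\]
\end{lemma}

\begin{proof}
Points with $e_j\le\lambda$ exist only if $\lambda\ge1$, and their mutual distances are at least $\lambda^{-1/\nu}$. This gives the first bound. Write $n=n_Q^\lambda$ and $M=M_Q(\lambda)$. By the first bound at the level $cn^{\nu/3}$, at least half of these $n$ points have $e_j>cn^{\nu/3}$. Thus $M\ge cn^{1+\nu/3}$. Since also $M\ge\lambda n$,
\[
n^2=(n^{1+\nu/3})^{3/\nu}\,n^{1-3/\nu}\le C\lambda^{3/\nu-1}M .
\]
Now use $n_Q^\lambda n_{Q'}\le C\lambda^{3/\nu}n_Q^\lambda+(n_Q^\lambda)^2+(n_{Q'}^\lambda)^2$.
\end{proof}

\begin{remark}\label{dom}
Lemma \ref{geo} with a large fixed $\lambda$ and \eqref{e} imply
\begin{equation}\label{stab}
\sum_{i<j}v(y_i-y_j)\ge c\sum_je_j-C_0\cN,\qquad \sum_je_j\ge c\sum_Qn_Q^2 .
\end{equation}
Hence $K\ge\sum_j(-\kappa\Delta_j+\frac12u(y_j)+ce_j)-C_u$, with $C_u$ depending on $u$, and $e^{-\beta K}$ is trace class for all $\beta>0$. In each sector the coupling is infinitesimally $H_0$-bounded, so $H_\e$ is self-adjoint as a direct sum over sectors.

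In a fixed sector let $\mathcal W=\sum_j(e_j+|y_j|)$. The potential in $K$ is comparable to $\mathcal W$ where $\mathcal W$ is large, its derivatives are bounded by powers of $\mathcal W$, and $|\nabla\log\mathcal W|^2=O(\mathcal W^{2/\nu})=o(\mathcal W)$. Agmon's estimate \cite{A} and interior elliptic regularity show that $\Phi_\alpha$ is smooth and that $\mathcal W^k\nabla^i\Phi_\alpha\in L^2$ for all $i,k$. We use this only to justify computations.
\end{remark}

We work in the standard representation of the Gibbs state \cite{BR}. Let $\mathcal S$ be the Hilbert space of Hilbert--Schmidt operators on $\mathcal F$, and let $\Omega=\gamma^{1/2}\in\mathcal S$. A vector $\Psi\in L^2(\R^3;\mathcal S)$ is the family of its \emph{columns} $\Psi_\alpha=\Psi(\cdot)\Phi_\alpha$, which are functions of $x,y_1,y_2,\dots$, and $\|\Psi\|^2=\sum_\alpha\|\Psi_\alpha\|^2$. Operators and absolute values are applied to each column, so $\|T\|_\psi=\|T\psi\Omega\|$. The Liouvillians
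\[
LX=KX-XK,\qquad \cL_0=-\Delta_x+L,\qquad \cL_\e=\cL_0+\sum_jV_\e(x-y_j)
\]
act on the column $\alpha$ as $K-E_\alpha$, $H_0-E_\alpha$ and $H_\e-E_\alpha$. Comparing matrix elements gives the detailed balance identity
\begin{equation}\label{KMS}
\|e^{-\beta L/2}T\Omega\|=\|T^*\Omega\| .
\end{equation}

For $\Lambda\ge1$, let $\cA_\Lambda$ be the Banach space of bounded operators $A$ on $\mathcal F$ which commute with $\cN$ and satisfy $(\Phi_\alpha,A\Phi_{\alpha'})=0$ when $|E_\alpha-E_{\alpha'}|>\Lambda$. For bounded $A$ and $f\in C_c^\infty(\R)$ we have
\begin{equation}\label{filter}
f(L/\Lambda)A\Omega=A_f\Omega,\qquad A_f=\frac1{\sqrt{2\pi}}\int\hat f(s)\,e^{isK/\Lambda}Ae^{-isK/\Lambda}ds,\qquad\|A_f\|\le C_f\|A\| .
\end{equation}
In particular, for $A\in\cA_\Lambda$ we have $LA\Omega=A'\Omega$ with
\begin{equation}\label{bern}
A'\in\cA_\Lambda,\qquad \|A'\|\le C\Lambda\|A\|,\qquad \|A'\Omega\|\le\Lambda\|A\Omega\| .
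\end{equation}
We call $\Psi$ \emph{$\Lambda$-regular} if $\Psi(x)=A(x)\Omega$, where $A\in L^2(\R^3;\cA_\Lambda)$ has compactly supported Fourier transform. The group $e^{-it\cL_0}$ preserves this class. Each column of such a vector is a finite sum of products $f(x)\Phi_{\alpha'}$ with $\hat f$ compactly supported. Given a fixed, arbitrarily large exponent $p$, we set
\[
[A]=\|A\Omega\|+\Lambda^{-p}\|A\|,\qquad \tn{\Psi}^2=\sum_{i=0}^4\int[\nabla^iA(x)]^2\,dx .
\]

Finally, fix a smooth radial function $0\le\chi\le1$, equal to $1$ for $|r|\le1/2$ and supported in $|r|<1$. Let $\chi_\ell=\chi(\cdot/\ell)$. Since $\Delta^2|r|=-8\pi\delta$, the relations
\begin{equation}\label{delta}
\zeta_\ell(r)=|r|\chi_\ell(r),\qquad \Delta^2\zeta_\ell=8\pi(\delta_\ell-\delta)
\end{equation}
define a smooth function $\delta_\ell=\ell^{-3}\delta_1(\cdot/\ell)$ of integral one, supported in $\ell/2\le|r|\le\ell$. We put
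\[
r_j=x-y_j,\qquad D_j=\frac{\nabla_x-\kappa\nabla_j}{1+\kappa},\qquad \rho_\ell(x)=\sum_j\delta_\ell(r_j).
\]

The proof is built around a first order differential operator $J$, close to the identity on regular vectors, such that
\[
\cL_\e J\approx J\cL_0+4\pi b\,\e\rho_\ell .
\]
It is constructed in Section \ref{S4}. Dressing a wave function with $\phi_0$, so as to trade a singular potential for a soft one, is familiar from the derivation of the Gross-Pitaevskii equation \cite{ESY,P}. This factor alone leaves an error of norm $\e^{1/2}$, larger than the effect we want to compute. We therefore add a dipole term, similar to a corrector in homogenization.

The remaining error is controlled by derivatives and potential energies of the nuclei near the neutron. These must be bounded also after a collision has disturbed the target, for long times and uniformly in the volume. Section \ref{S3} does this without following the dynamics. We use \eqref{KMS} in place of the positivity that $L$ lacks, and obtain elliptic estimates for the whole invariant class $\cA_\Lambda\Omega$. Section \ref{S5} deduces Theorem \ref{T2}. In Section \ref{S6} we iterate over time steps in which a scattered neutron leaves the sample while the incident wave hardly changes. Only the mean density then accumulates, which gives Theorem \ref{T1}.

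\section{A priori estimates}\label{S3}

The estimates needed later are collected in the next proposition. For local density bounds in equilibrium, for classical particles and for Boltzmann statistics, see \cite{R2,ENP}.

\begin{proposition}\label{P1}
Let $0\le f\in L^2(\R^3)$ vanish outside the unit ball, and let $k\ge0$. Every $\Lambda$-regular $\Psi$ satisfies
\begin{align}
\Big\|\sum_jf(r_j)\big(e_j^2|\Psi|+|D_j\Psi|+|D_j^2\Psi|\big)\Big\|&\le C\Lambda^6\|f\|_2\tn\Psi,\label{one}\\
\Big\|\sum_if(r_i)\sum_{j:\,|r_j|\le1}e_j^k\big(|\Psi|+|D_j\Psi|\big)\Big\|&\le C\Lambda^{2k+6}\|f\|_2\tn\Psi,\label{two}
\end{align}
where $D_j^2\Psi$ is the matrix of second derivatives.
\end{proposition}

We prepare two lemmas. For an $n$-particle function let $(\fa\Phi)(y)=\sqrt n\,\Phi(y,\cdot)$. Let $e(y)=1+\sum_i\bar v(y-y_i)$ and $w(y)=\sum_iv(y-y_i)$ act on the remaining particles. For $X=A\Omega$ with $A\in\cA_\Lambda$, the function $\fa X\in L^2(\R^3_y;\mathcal S)$ satisfies, column by column,
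\begin{equation}\label{pull}
\big(L-\kappa\Delta_y+u(y)-\mu+w(y)\big)\fa X=\fa LX .
\end{equation}
Given a cell $Q$, let $0\le\theta\le1$ be a translate of a fixed smooth function, equal to $1$ on $Q$ and supported in the interior of $3Q$. For a function $0\le F\le1$ put $Y=\theta F(e)\fa X$. Let $Y_\xi\in\mathcal S$, $\xi\in\frac{2\pi}3\mathbb Z^3$, be its coefficients in the orthonormal Fourier basis of $L^2(3Q)$.

We have $Y_\xi=T_\xi A\Omega$, where $T_\xi$ lowers $n_{3Q}$ by one and, by Cauchy--Schwarz, $T_\xi^*T_\xi\le n_{3Q}$. Hence $T_\xi T_\xi^*\le1+n_{3Q}$, and \eqref{KMS} gives
\begin{equation}\label{bal}
\|e^{-\beta L/2}Y_\xi\|^2=\|A^*T_\xi^*\Omega\|^2\le\|A\|^2\langle1+n_{3Q}\rangle .
\end{equation}

\begin{lemma}\label{mom}
For $A\in\cA_\Lambda$, $X=A\Omega$ and $k\ge0$ we have $\|e^k\fa X\|_{L^2(Q)}\le C\Lambda^{2k+1}[A]$.
\end{lemma}

\begin{proof}
Let $m(\lambda)$ be the supremum of $(X,M_Q(\lambda)X)$ over all cells and all $A\in\cA_\Lambda$ with $\|A\|\le1$. It is finite by Remark \ref{dom}, since $A\Phi_\alpha$ has energy at most $E_\alpha+\Lambda$. Taking $A=1$ shows that $\langle n_Q\rangle\le m(0)$.

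Let $\|A\|\le1$ and $\lambda\ge1$. Choose $F=0$ on $[0,\lambda]$, $F=1$ on $[2\lambda,\infty)$ and $F$ linear in between. With $\Theta=\theta F(e)$, the IMS formula and \eqref{pull} give
\begin{equation}\label{IMS}
\big(Y,(L-\kappa\Delta_y+u-\mu+w)Y\big)={\rm Re}\,(Y,\Theta\fa LX)+\kappa\big\||\nabla\Theta|\fa X\big\|^2,
\end{equation}
where the gradient is in all variables. We have $\|Y\|^2\le Cm(\lambda)/\lambda$ and, by \eqref{bern}, $\|\Theta\fa LX\|^2\le C\Lambda^2m(\lambda)/\lambda$. By \eqref{e}, $|\nabla\Theta|\le C\lambda^{1/\nu}$, and $\nabla\Theta$ vanishes unless $y\in3Q$ and $e>\lambda$. So the right side of \eqref{IMS} is at most $C(\Lambda+\lambda^{2/\nu})m(\lambda)/\lambda$.

On the left side, $u\ge0$, while \eqref{e} and Lemma \ref{geo} give
\[
(Y,wY)\ge c\,(X,M_Q(2\lambda)X)-C\lambda^{3/\nu-1}m(\lambda).
\]
Apply the inequality $z\ge-\beta^{-1}e^{-\beta z}$ to $z=L+\kappa\xi^2+\lambda^{3/\nu}$, use \eqref{bal} and sum over $\xi$. This yields
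\[
\big(Y,(L-\kappa\Delta_y)Y\big)\ge-\lambda^{3/\nu}\|Y\|^2-C\exp(-\beta\lambda^{3/\nu})(1+m(0)).
\]
Collecting terms and taking the supremum, we obtain
\begin{equation}\label{rec}
m(2\lambda)\le C\big(\Lambda/\lambda+\lambda^{3/\nu-1}\big)m(\lambda)+C\exp(-\beta\lambda^{3/\nu})(1+m(0)).
\end{equation}

By Lemma \ref{geo}, $m(0)\le m(2\lambda)+C\lambda^2$. If $\lambda$ is a large fixed multiple of $\Lambda$, then \eqref{rec} gives $m(2\lambda)\le\frac12m(0)+1$. Therefore $m(0)\le C\Lambda^2$. For $\lambda\ge\Lambda^2$ it follows that $m(\lambda)\le m(0)\le C\lambda$, and the coefficient of $m(\lambda)$ in \eqref{rec} is at most $C\lambda^{-\min(1/2,\,1-3/\nu)}$. For any $q$, a finite number of iterations now gives
\[
m(\lambda)\le C_q\lambda^{-q}\qquad\text{for }\lambda\ge\lambda_0:=C_q\Lambda^2 .
\]
For general $A$, the region $e\le\lambda_0$ contributes at most $C\lambda_0^{2k+1}\|X\|^2$ to $\|e^k\fa X\|^2_{L^2(Q)}$, by Lemma \ref{geo}. A dyadic sum with $q$ large bounds the contribution of $e>\lambda_0$ by $C\Lambda^{-2p}\|A\|^2$.
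\end{proof}

Taking $A=1$, $\Lambda=1$ and using \eqref{e}, we find for all $k\ge1$, $\ell>0$ and $x$
\begin{equation}\label{dens}
\langle n_Q^k\rangle\le C_k,\qquad \Big\langle\Big(\sum_j|\delta_\ell(x-y_j)|\Big)^k\Big\rangle^{1/k}\le C_k(1+\ell^{-3}).
\end{equation}

\begin{lemma}\label{der}
For $A\in\cA_\Lambda$, $X=A\Omega$ and $k\ge0$,
\[
\|e^k\nabla_y\fa X\|_{L^2(Q)}\le C\Lambda^{2k+3}[A],\qquad \|(1+n_{5Q})^{1/2}\nabla_y^2\fa X\|_{L^2(Q)}\le C\Lambda^5[A].
\]
\end{lemma}

\begin{proof}
Take $F=1$, so that $Y=\theta\fa X$. Let $u_0\ge0$ be the value of $u$ at the center of $Q$. By \eqref{pull},
\[
(L-\kappa\Delta_y+u_0)Y=G:=\theta\fa LX-(w+u-u_0-\mu)Y-\kappa[\Delta_y,\theta]\fa X .
\]
On the spectral subspace $L\ge-\kappa\xi^2/2$ we invert $L+\kappa\xi^2+u_0$. On its complement we use \eqref{bal} and \eqref{dens}. For $\xi\ne0$ this gives
\[
\|Y_\xi\|\le C|\xi|^{-2}\|G_\xi\|+C\exp(-\beta\kappa\xi^2/4)\|A\| .
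\]
Using this bound for $\xi^2>\Lambda$, we get, in the periodic Sobolev norms on $3Q$,
\begin{equation}\label{ell}
\|Y\|_{H^i}\le C\|G\|_{H^{i-2}}+C\Lambda^{i/2}\|Y\|+C\Lambda^{-p}\|A\|,\qquad i=1,2,3.
\end{equation}
The last two terms are at most $C\Lambda^3[A]$ by Lemma \ref{mom}. The same lemma, with \eqref{e} and \eqref{bern}, gives $\|G\|_{H^{-1}}\le C\Lambda^3[A]$. Hence $\|\fa X\|_{H^1(Q)}\le C\Lambda^3[A]$ for every cell. This in turn gives $\|G\|\le C\Lambda^3[A]$, and so $\|Y\|_{H^2}\le C\Lambda^3[A]$.

Integrating by parts in each column and using $|\nabla e|\le Ce^2$, we obtain
\[
\|e^k\nabla_yY\|^2\le2\|e^{2k}Y\|\,\|\Delta_yY\|+C\|e^{k+1}Y\|^2\le C\Lambda^{4k+6}[A]^2,
\]
which is the first claim. Since $|\nabla_y(wY)|\le Ce^2|Y|+Ce|\nabla_yY|$, we now have $\|G\|_{H^1}\le C\Lambda^5[A]$. Thus $\|Y\|_{H^3}\le C\Lambda^5[A]$ by \eqref{ell}. The operator $n_{5Q}$ acts on the remaining particles and commutes with $\nabla_y$. By H\"older's inequality and \eqref{e},
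\[
\|(1+n_{5Q})^{1/2}Y\|_{H^2}\le C\|Y\|_{H^3}^{2/3}\|e^{3/2}Y\|^{1/3}\le C\Lambda^5[A].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Fix a column and the positions of the nuclei. For functions $g_j$ of $x$, Cauchy--Schwarz and the embedding $H^2(Q)\subset L^\infty(Q)$ give
\begin{align*}
\int_Q\Big(\sum_jf(r_j)|g_j|\Big)^2dx&\le C\|f\|_2^2\;n_{3Q}\sum_{y_j\in3Q}\|g_j\|^2_{H^2(Q)},\\
\int_Q\Big(\sum_if(r_i)\sum_{|r_j|\le1}|g_j|\Big)^2dx&\le C\|f\|_2^2\;n_{3Q}^3\sum_{y_j\in3Q}\|g_j\|^2_{H^2(Q)}.
\end{align*}
Take for $g_j$ the components of $e_j^2\Psi$, $D_j\Psi$, $D_j^2\Psi$ in the first line, and of $e_j^k\Psi$, $e_j^kD_j\Psi$ in the second. At most four derivatives in $x$ occur. Bound $n_{3Q}$ by $Ce_j$, except in the terms containing $\nabla_j^2$. In those terms use $3Q\subset5Q'$ for each cell $Q'\subset3Q$. Now integrate over the positions and sum over the columns. By permutation symmetry the sums over $j$ become the squared norms estimated in Lemmas \ref{mom} and \ref{der}, with $X=\nabla_x^i\Psi(x)$, integrated over $x\in Q$. Summing over $Q$ proves both bounds.
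\end{proof}

\section{Dipole expansion}\label{S4}

Here we show that, in Duhamel's formula on regular vectors, $V_\e$ can be replaced by the soft potential $4\pi b\e\delta_\ell$.

\begin{proposition}\label{P2}
Fix $0<\eta\le1/3$. Let $\e$ be small, $\ell=\e^\eta$ and $1\le\Lambda\le\ell^{-1}$. If $\Psi$ is $\Lambda$-regular and $\Psi_s=e^{-is\cL_0}\Psi$, then for all $t\ge0$
\[
\Big\|e^{-it\cL_\e}\Psi-\Psi_t+4\pi ib\e\int_0^te^{-i(t-s)\cL_\e}\rho_\ell\Psi_s\,ds\Big\|\le C\e\ell^{1/2}\Lambda^6(1+t)\sup_{0\le s\le t}\tn{\Psi_s}.
\]
\end{proposition}

The proof uses an algebraic identity and a choice of coefficients. Let $\tilde V=V/(1+\kappa)$ and $\tilde V_\e=V_\e/(1+\kappa)$. For compactly supported $c_0$ and $\vec c=(c_1,c_2,c_3)$ in $H^2(\R^3)$, define
\begin{gather*}
J=1+\sum_jJ_j,\qquad J_j=c_0(r_j)+\vec c(r_j)\cdot D_j,\\
q_0=-\Delta c_0+\tilde V_\e(1+c_0),\qquad \vec q=(-\Delta+\tilde V_\e)\vec c-2\nabla c_0 .
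\end{gather*}

\begin{lemma}\label{alg}
On the columns of a regular vector,
\begin{align*}
\cL_\e J-J\cL_0={}&(1+\kappa)\sum_j\Big(q_0(r_j)+\vec q(r_j)\cdot D_j-2\sum_{k,l=1}^3\partial_lc_k(r_j)D_{j,l}D_{j,k}\Big)\\
&+\frac\kappa{1+\kappa}\sum_j\vec c(r_j)\cdot\big(\nabla u(y_j)+\nabla_jw_j\big)+\sum_{i\ne j}V_\e(r_i)J_j .
\end{align*}
\end{lemma}

\begin{lemma}\label{coef}
For small $\e$ and $\e^{1/3}\le\ell\le1$, one can choose $c_0,\vec c$ supported in $|r|\le\ell$ so that $|c_0|+|\vec c\,|\le C$ and
\[
\|c_0\|_2+\|\vec c\,\|_{H^1}+\|q_0-4\pi a\e\delta_\ell\|_2+\|\vec q\,\|_2\le C\e\ell^{1/2}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{alg}]
By Remark \ref{dom}, $J\Psi_\alpha$ belongs to $H^2$ and $\mathcal WJ\Psi_\alpha\in L^2$. Also $J$ preserves the permutation symmetry. So $J\Psi_\alpha$ is in the domain of $H_\e$. The left side of the identity equals $[H_0,J]+\sum_iV_\e(r_i)J$, and it remains to insert
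\[
[H_0,f(r_j)]=-(1+\kappa)\big(\Delta f(r_j)+2\nabla f(r_j)\cdot D_j\big),\qquad
[H_0,D_j]=\frac\kappa{1+\kappa}\big(\nabla u(y_j)+\nabla_jw_j\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{coef}]
The operator $(-\Delta)^{-1}\tilde V$ is compact on the continuous functions on a closed ball containing the support of $V$. By (A1) and the Fredholm alternative we can solve
\[
\phi_0=1-(-\Delta)^{-1}\tilde V\phi_0,\qquad \vec\phi=r-(-\Delta)^{-1}\tilde V\vec\phi
\]
in $H^2_{\rm loc}$. The function $\phi_0$ is the one in \eqref{b}. Put
\[
g_0(r)=\phi_0(r/\e)-1,\qquad \vec g(r)=\e\vec\phi(r/\e)-r\,\phi_0(r/\e).
\]
These functions satisfy
\begin{equation}\label{g}
-\Delta g_0+\tilde V_\e(1+g_0)=0,\qquad(-\Delta+\tilde V_\e)\vec g=2\nabla g_0 .
\end{equation}
For $|r|\le C\e$ they are bounded, and $g_0,\vec g,\nabla\vec g$ have $L^2$ norms $O(\e^{3/2})$ on that ball. For $|r|\ge C\e$, expanding the Newton kernel gives
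\begin{equation}\label{far}
\Big|\nabla^i\Big(g_0+\frac{\e a}{|r|}\Big)\Big|\le\frac{C\e^2}{|r|^{2+i}},\qquad
\Big|\nabla^i\Big(\vec g-\e a\frac r{|r|}\Big)\Big|\le\frac{C\e^2}{|r|^{1+i}},\qquad i=0,1,2 .
\end{equation}
The leading terms are $-\frac{\e a}2\Delta|r|$ and $\e a\nabla|r|$. We cut them off by replacing $|r|$ with $\zeta_\ell$:
\[
c_0=\chi_\ell\Big(g_0+\frac{\e a}{|r|}\Big)-\frac{\e a}2\Delta\zeta_\ell,\qquad
\vec c=\chi_\ell\Big(\vec g-\e a\frac r{|r|}\Big)+\e a\nabla\zeta_\ell .
\]
For $|r|<\ell/2$ we have $c_0=g_0$ and $\vec c=\vec g$, so $q_0$ and $\vec q$ vanish there by \eqref{g}. For $\ell/2\le|r|\le\ell$ we have $V_\e=0$. There the terms with $\zeta_\ell$ cancel in $\vec q$ and, by \eqref{delta}, contribute $4\pi a\e\delta_\ell$ to $q_0$. By \eqref{far}, the other terms have $L^2$ norm at most $C\e^2\ell^{-5/2}\le C\e\ell^{1/2}$. Finally, $|c_0|+|\vec c\,|+|\nabla\vec c\,|\le C\e/|r|$ for $C\e\le|r|\le\ell$, which gives the remaining bounds.
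\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Choose $J$ as in Lemma \ref{coef}. We claim that
\begin{equation}\label{int}
\|(J-1)\Psi\|+\|(\cL_\e J-J\cL_0-4\pi b\e\rho_\ell)\Psi\|\le C\e\ell^{1/2}\Lambda^6\tn\Psi .
\end{equation}
Since $b=(1+\kappa)a$ and $|\nabla u(y_j)+\nabla_jw_j|\le Ce_j^2$, Lemma \ref{coef} and \eqref{one} bound everything except the last sum in Lemma \ref{alg}. A term of that sum vanishes unless $|y_i-y_j|\le2\ell$, and then $e_j\ge(2\ell)^{-3}$. By \eqref{two} and $\Lambda\le\ell^{-1}$, its contribution is at most
\[
C\|V_\e\|_2\,\ell^{3k}\Lambda^{2k+6}\tn\Psi\le C\e^{-1/2}\ell^k\Lambda^6\tn\Psi .
\]
The choice $k=2/\eta$ proves \eqref{int}. The proposition follows by inserting \eqref{int} in the identity
\begin{equation}\label{duh}
e^{-it\cL_\e}J\Psi=J\Psi_t-i\int_0^te^{-i(t-s)\cL_\e}(\cL_\e J-J\cL_0)\Psi_s\,ds,
\end{equation}
which holds in each column.
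\end{proof}

\section{Pseudopotential approximation}\label{S5}

The integral in Proposition \ref{P2} still contains the interacting evolution. In this section we replace it by the free one and then remove the smearing. Define
\[
B_\ell(t)\psi=\int_0^te^{-i(t-s)\cL_0}\rho_\ell\,\psi_s\Omega\,ds,\qquad\psi_s=e^{is\Delta}\psi .
\]

\begin{proposition}\label{P3}
Let $0<\vartheta<1$, $\eta=(1-\vartheta)/100$ and $\ell=\e^\eta$. For small $\e$, $0\le t\le\e^{-\vartheta}$ and $\psi\in H^4$,
\[
\big\|e^{-it\cL_\e}\psi\Omega-\psi_t\Omega+4\pi ib\e B_\ell(t)\psi\big\|\le C\e\ell^{1/2}(1+t)\|\psi\|_{H^4}.
\]
\end{proposition}

The main point is that a second collision is unlikely during this time.

\begin{lemma}\label{second}
With the same parameters, $\|(e^{-it\cL_\e}-e^{-it\cL_0})\rho_\ell\,\psi\Omega\|\le C\ell\|\psi\|_{H^4}$.
\end{lemma}

\begin{proof}
Let $\|\psi\|_{H^4}=1$, $\Xi=\rho_\ell\psi\Omega$ and $\Lambda=\ell^{-7}$. Since $L\Xi=\psi[K,\rho_\ell]\Omega$, we have
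\[
|L\Xi|\le C\ell^{-5}|\psi(x)|\sum_{|r_j|\le1}\big(|\Omega|+|\nabla_j\Omega|\big).
\]
By \eqref{dens} and by Lemmas \ref{mom} and \ref{der} for the identity operator in $\cA_1$,
\[
\|\Xi\|\le C\ell^{-3},\qquad\|\rho_\ell\Xi\|+\|\nabla_x\Xi\|+\|L\Xi\|\le C\ell^{-6}.
\]
Regard $\chi$ as a function of the modulus of its argument and set
\[
\Psi=\chi(-i\nabla_x/\Lambda)\,\chi(L/\Lambda)\,\mathbf 1(|\rho_\ell|\le\Lambda)\,\Xi .
\]
Then $\|\Psi-\Xi\|\le C\ell^{-6}/\Lambda=C\ell$. The truncated vector $\mathbf 1(|\rho_\ell|\le\Lambda)\Xi$ has the form $A(x)\Omega$ with $\|A(x)\|\le\Lambda|\psi(x)|$. By \eqref{filter}, $\Psi$ is $\Lambda$-regular.

Write $\Psi_s=e^{-is\cL_0}\Psi=A_s\Omega$. For $i\le4$, unitarity gives $\|\nabla_x^i\Psi_s\|\le C\Lambda^4\ell^{-3}$. The convolution kernel of $\nabla^ie^{is\Delta}\chi(-i\nabla/\Lambda)$ has $L^1$ norm at most $C\Lambda^4(1+s\Lambda^2)^2$, by scaling and $\|\hat f\|_1\le C\|f\|_{H^2}$. Conjugation by $e^{-isK}$ preserves operator norms. Hence, for $s\le\e^{-1}$,
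\[
\Big(\int\|\nabla^iA_s(x)\|^2dx\Big)^{1/2}\le C\Lambda^5(1+s\Lambda^2)^2\le C\Lambda^p,\qquad p=9+\frac2{7\eta}.
\]
With this value of $p$ we have $\tn{\Psi_s}\le C\Lambda^4\ell^{-3}$.

Now apply Proposition \ref{P2} to $\Psi$ with the smaller radius $\ell'=\Lambda^{-1}=\e^{7\eta}$. By \eqref{one}, $\|\rho_{\ell'}\Psi_s\|\le C\Lambda^{15/2}\tn{\Psi_s}$. Therefore
\[
\|(e^{-it\cL_\e}-e^{-it\cL_0})\Psi\|\le C\e(1+t)\Lambda^{12}\ell^{-3}=C\e(1+t)\ell^{-87}.
\]
This is at most $C\ell$, because $\e(1+t)\le2\ell^{100}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
By \eqref{dens} and density we may assume that $\hat\psi$ has compact support. Then $\psi\Omega$ is $1$-regular and $\tn{\psi_s\Omega}\le C\|\psi\|_{H^4}$. Apply Proposition \ref{P2} with $\Lambda=1$, and use Lemma \ref{second} for $\psi_s$ under the integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For $0<\ell'<\ell$ the function $\zeta=\zeta_\ell-\zeta_{\ell'}$ is smooth. Use Lemma \ref{alg} with $V=0$, $c_0=-\frac12\Delta\zeta$ and $\vec c=\nabla\zeta$. Then
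\[
q_0=4\pi(\delta_\ell-\delta_{\ell'}),\qquad\vec q=0,\qquad\|c_0\|_2+\|\vec c\,\|_{H^1}\le C\ell^{1/2}.
\]
From \eqref{one} and \eqref{duh}, with $V=0$ and $\Psi=\psi\Omega$, we get
\[
\|B_\ell(t)\psi-B_{\ell'}(t)\psi\|\le C\ell^{1/2}(1+t)\|\psi\|_{H^4},
\]
first for compactly supported $\hat\psi$ and then by density. So $B_{\ell'}(t)\psi$ converges in norm as $\ell'\to0$. The Fourier transform of its column $\alpha$ is $e^{itE_\alpha}$ times \eqref{Bhat}, with $e^{-ik\cdot y}\psi_s(y)$ replaced by its convolution with $\delta_{\ell'}$. For each $k$ this convolution converges uniformly in $y$ and $s$. The limit therefore has columns $e^{itE_\alpha}\gamma_\alpha^{1/2}B(t)(\psi\otimes\Phi_\alpha)$. Since $\ell^{1/2}=\e^\sigma$, Proposition \ref{P3} gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{VH}]
Apply Theorem \ref{T2} with $\vartheta=1/2$ and project on $k\in\Sigma$. The free term disappears. Choose $l>0$ so small that $|\hat\delta_l|\ge c$ on $\Sigma$. By Plancherel's theorem, \eqref{dens} and Sobolev's inequality,
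\[
\int_\Sigma\Big\|\sum_je^{-ik\cdot y_j}f(y_j)\Omega\Big\|^2dk\le C\int\Big\|\sum_j\delta_l(x-y_j)f(y_j)\Omega\Big\|^2dx\le C\|f\|^2_{H^2}.
\]
As $\|\psi_s-e^{-isk_0^2}\psi\|_{H^2}\le Cs/R$, we can replace $\psi_s$ by $e^{-isk_0^2}\psi$ in \eqref{Bhat} at a cost $Ct^2/R$ in norm. Expand in the basis $\Phi_{\alpha'}$ and use $|\int_0^te^{is\omega}ds|^2=2(1-\cos t\omega)/\omega^2$. The squared norm of the projected Born term becomes $(2\pi)^{-2}t\int_\Sigma S_t(k_0-k,k_0^2-k^2)\,dk$. Multiplying the norm by $4\pi|b|\e$ and dividing by $\e\sqrt t$ gives the claim.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S6}

From now on the hypotheses of Theorem \ref{T1} hold, and constants may depend on $U$ and on the test functions. We set
\[
R=\e^{-1/2},\qquad\tau=\e^{-3/4},\qquad\ell=\e^{1/400},\qquad d=\e^{-1/16},\qquad I\varphi=R^{-3/2}\varphi(x/R)\,\Omega .
\]
The map $I$ is isometric and $e^{-it\cL_0}I=Ie^{i\e t\Delta}$. Since $0\le W\le P'(\mu)$, the operator $H=-\Delta+4\pi bW$ is self-adjoint on $H^2$. It suffices to understand one time step.

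\begin{proposition}\label{P4}
For $\varphi\in C_c^\infty(\R^3)$, as $\e\to0$,
\[
\|e^{-i\tau\cL_\e}I\varphi-I(\varphi-i\e\tau H\varphi)\|=o(\e\tau),\qquad\sup_{0\le t\le\tau}\|e^{-it\cL_\e}I\varphi-I\varphi\|\to0 .
\]
\end{proposition}

For this we need a law of large numbers on the scale $d\ll R$. It is a local form of the barometric formula studied by Marchioro and Presutti \cite{MP}, and we prove the version we use.

\begin{lemma}\label{LDA}
For every compact $\mathcal K\subset\R^3$ we have $\int_{\mathcal K}\big\langle|\rho_d(Rx)-W(x)|^2\big\rangle\,dx\to0$.
\end{lemma}

\begin{proof}
Let $l=\sqrt d$, fix a large $r$, and put $\cZ=l\mathbb Z^3\cap[-rR,rR]^3$. Set $\mu_z=\mu-U(z/R)$ and $W_z=P'(\mu_z)$. By convexity, $P_l\to P$ locally uniformly. The state $\gamma$ minimizes
\[
\cE(\gamma')=\Tr K\gamma'+\beta^{-1}\Tr\gamma'\log\gamma' .
\]
As a trial state take the product of the Gibbs states of $K$ in the Dirichlet cubes of side $l-r_0$ centered at $z\in\cZ$. The interaction between different cubes is nonpositive, and $\mu-u=\mu_z+O(l/R)$ in the cube $z$. Hence
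\begin{equation}\label{up}
\cE(\gamma)\le-l^3\sum_{z\in\cZ}P(\mu_z)+o(R^3).
\end{equation}

For a lower bound choose smooth $\theta_z\ge0$, $z\in l\mathbb Z^3$, with $\sum_z\theta_z^2=1$ and $|\nabla\theta_z|\le C$. We take $\theta_z$ equal to $1$ on the cube of side $l-1$ and supported in the cube of side $l+1$ centered at $z$. Let $\theta_\infty^2=\sum_{z\notin\cZ}\theta_z^2$ and $\cZ'=\cZ\cup\{\infty\}$. We use localization in Fock space \cite[App.~A]{HLS}. The isometry $f\mapsto(\theta_zf)_{z\in\cZ'}$ induces an isometry of $\mathcal F$ into $\bigotimes_{z\in\cZ'}\mathcal F$. The marginals $\gamma^z$ of the image of $\gamma$ have the following properties.
\begin{itemize}
\item The $k$-particle density matrix of $\gamma^z$ is that of $\gamma$ multiplied on both sides by $\theta_z^{\otimes k}$.
\item The law of $\cN$ in $\gamma^z$ is that of the number of points left when each $y_j$, sampled from $\gamma$, is kept independently with probability $\theta_z^2(y_j)$.
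\item The entropy of $\gamma$ is at most the sum of the entropies of the $\gamma^z$.
\end{itemize}
With the IMS formula, and with all sums over $z$ running over $\cZ'$, we find
\[
\cE(\gamma)\ge\sum_z\cE(\gamma^z)-\kappa\Big\langle\sum_{j,z}|\nabla\theta_z(y_j)|^2\Big\rangle+\Big\langle\sum_{i<j}\Big(1-\sum_z\theta_z^2(y_i)\theta_z^2(y_j)\Big)v(y_i-y_j)\Big\rangle .
\]
The second term is $O(R^3/l)$ by \eqref{dens}. In the third we use $v\ge-C(1+|y|)^{-\nu'}$ and $\langle n_Qn_{Q'}\rangle\le C$. A pair contributes only if one of its points is in the support of some $\theta_z$, $z\in\cZ$, and the two points do not lie in a common set $\{\theta_z=1\}$. A cell at distance $s$ from the faces of the tiling thus contributes at least $-C(1+s)^{3-\nu'}$. As $l\to\infty$, the third term is at least $-o(R^3)$.

On the support of $\theta_\infty$ we have $u-\mu-C_0\ge u/2+cr$. By \eqref{stab}, comparison with the ideal gas and the Golden--Thompson inequality,
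\[
\cE(\gamma^\infty)\ge-C\Tr_{L^2}e^{-\beta(-\kappa\Delta+u/2+cr)}\ge-Ce^{-c\beta r}R^3,
\]
with $c,C$ independent of $r$.

For $z\in\cZ$ and fixed $0<h\le1$, apply the Gibbs variational principle to the operator $K^{l+1}-\mu_z\cN-h|\cN-l^3W_z|$. Since $\cN$ commutes with $K^{l+1}$, $e^{|s|}\le e^s+e^{-s}$ and $\Tr\cN\gamma^z\le Cl^3$, we obtain
\[
\cE(\gamma^z)-h\Tr|\cN-l^3W_z|\gamma^z\ge-l^3\max_\pm\big(P(\mu_z\pm h)\mp hW_z\big)-o(l^3),
\]
uniformly in $z$. By convexity the maximum is at most $P(\mu_z)+h\,\Gamma_h(\mu_z)$, where
\[
\Gamma_h(s)=h^{-1}\big(P(s+h)+P(s-h)-2P(s)\big)\ge0 .
\]
Let $N_z=\sum_j\theta_z^2(y_j)$. Jensen's inequality gives $\langle|N_z-l^3W_z|\rangle\le\Tr|\cN-l^3W_z|\gamma^z$. Combining these bounds with \eqref{up}, we arrive at
\[
\limsup_{\e\to0}R^{-3}\sum_{z\in\cZ}\langle|N_z-l^3W_z|\rangle\le\int\Gamma_h(\mu-U(x))\,dx+Ch^{-1}e^{-c\beta r}.
\]
Comparison with the ideal gas gives $0\le P(s)\le Ce^{\beta s}$ for $s\le\mu+1$, so $\Gamma_1(\mu-U)$ is integrable. As $h\downarrow0$, $\Gamma_h(\mu-U)$ decreases to zero almost everywhere. Letting $r\to\infty$ and then $h\to0$, we conclude that for every fixed $r'$
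\begin{equation}\label{lln}
R^{-3}\sum_{|z|\le r'R}\langle|N_z-l^3W_z|\rangle\to0 .
\end{equation}

By \eqref{dens}, $\langle|\rho_d(Rx)-\sum_z\delta_d(Rx-z)N_z|\rangle\le Cl/d$. After integration over $\mathcal K$, \eqref{lln} allows us to replace $N_z$ by $l^3W_z$. The sums $l^3\sum_z\delta_d(Rx-z)W_z$ are bounded and converge to $W(x)$ at each point of continuity of $W$, hence almost everywhere. Therefore $\int_{\mathcal K}\langle|\rho_d(Rx)-W(x)|\rangle\,dx\to0$. The third moments are bounded by \eqref{dens}, and Cauchy--Schwarz completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P4}]
Apply Proposition \ref{P3} with $\vartheta=3/4$ to $\psi=R^{-3/2}\varphi(\cdot/R)$, whose $H^4$ norm is bounded. The second claim follows from $\|\psi_t-\psi\|\le C\e t$ and $\|B_\ell(t)\psi\|\le Ct\ell^{-3}$. Since $\psi_\tau\Omega=I(\varphi+i\e\tau\Delta\varphi)+O(\e^2\tau^2)$, the first claim reduces to
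\[
\|\tau^{-1}B_\ell(\tau)\psi-I(W\varphi)\|\to0 .
\]
Let $\mathcal M=\tau^{-1}\int_0^\tau e^{-is\cL_0}ds$ and $\Xi=(\rho_\ell-\rho_d)I\varphi$. By \eqref{dens},
\[
\tau^{-1}B_\ell(\tau)\psi=\mathcal M\rho_dI\varphi+\mathcal M\Xi+O(\e\tau\ell^{-3}).
\]
Lemma \ref{LDA} gives $\|\rho_dI\varphi-I(W\varphi)\|\to0$. Also $\|(\mathcal M-1)I(W\varphi)\|\to0$, because $\e\tau\to0$. It remains to show that $\|\mathcal M\Xi\|\to0$. We split according to the momentum $k$ of the neutron, at $|k|=q:=\e^{1/8}$.

For low momenta, note that $\delta_\ell-\delta_d=\dv\int_\ell^d(x/s)\,\delta_s(x)\,ds$. Thus $\rho_\ell-\rho_d=\dv G$, where $\|G(x)\Omega\|\le Cd\ell^{-3}$ by \eqref{dens}. Writing $\Xi=\dv(G\psi\Omega)-G\cdot\nabla\psi\,\Omega$, we get
\[
\|\mathbf 1(|k|\le q)\Xi\|\le C(q+R^{-1})\,d\ell^{-3}\le C\e^{1/16}\ell^{-3}\to0 .
\]

For high momenta we use an elementary form of Kato's local smoothing estimate. Each matrix element $f(x)=(\Phi_\alpha,\Xi(x)\Phi_{\alpha'})$ is supported in $|x|\le CR$. By Cauchy--Schwarz in $x_1$,
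\[
\int\sup_{k_1}|\hat f(k)|^2\,dk_2\,dk_3\le CR\|f\|_2^2 .
\]
On $f$, the operator $\mathcal M$ acts as a Fourier multiplier of modulus at most $\min\{1,2(\tau|k^2+E_\alpha-E_{\alpha'}|)^{-1}\}$. The integral of its square over $|k_1|>q/2$ is at most $C/(\tau q)$, uniformly in $k_2,k_3,\alpha,\alpha'$. The same holds in the other two directions. Summing over $\alpha,\alpha'$,
\[
\|\mathbf 1(|k|>q)\mathcal M\Xi\|^2\le\frac{CR}{\tau q}\|\Xi\|^2\le C\e^{1/8}\ell^{-6}\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The norm in the theorem equals $\|e^{-it\cL_\e}I\varphi-Ie^{-i\e tH}\varphi\|$. Let $\eta>0$. There is a polynomial $s\mapsto f_s$ with coefficients in $C_c^\infty(\R^3)$ such that
\[
\|f_0-\varphi\|_2\le\eta,\qquad\|i\partial_sf_s-Hf_s\|_2\le\eta\quad(0\le s\le T).
\]
To construct it, approximate $\varphi$ by a vector in a bounded spectral subspace of $H$, replace $e^{-isH}$ by a Taylor polynomial, and approximate the coefficients in $H^2$. Duhamel's formula gives $\|f_s-e^{-isH}\varphi\|_2\le(1+T)\eta$.

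The $f_s$ lie in a fixed finite-dimensional space. So Proposition \ref{P4} gives, uniformly in $0\le s\le T$,
\[
\|e^{-i\tau\cL_\e}If_s-If_{s+\e\tau}\|\le\e\tau\,(\eta+o(1)).
\]
We add these errors over at most $T/(\e\tau)$ steps, and use the second claim of Proposition \ref{P4} for the last incomplete step. The result is
\[
\limsup_{\e\to0}\ \sup_{0\le t\le T/\e}\|e^{-it\cL_\e}I\varphi-Ie^{-i\e tH}\varphi\|\le2(1+T)\eta .
\]
Since $\eta$ is arbitrary, the theorem is proved.
\end{proof}

\end{document}
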